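\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\norm}[2]{\Vert #1\Vert_{#2}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sm}{\mathsf{m}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator*{\esssup}{ess\,sup}
\allowdisplaybreaks

\begin{document}

\title[Primitive equations with Richardson number dependent mixing]{Global weak solutions to the primitive equations with Richardson number dependent vertical mixing}
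\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the global existence of weak solutions, for arbitrary bounded initial data, to the three-dimensional primitive equations whose vertical viscosity and diffusivity are functions of the gradient Richardson number. The Richardson number is not regularized, and the mixing flux is in general neither monotone nor Lipschitz. The solutions are bounded and H\"older continuous for positive times, and their vertical shear has a square integrable gradient. As an application, we treat the Pacanowski--Philander parametrization for all positive values of its parameters, provided that the horizontal viscosity and diffusivity are sufficiently comparable. The proof rests on a convex entropy for the shear and the stratification.
\end{abstract}

\maketitle

\section{Introduction}

We study the primitive equations of the ocean with vertical eddy coefficients determined by the local shear and stratification:
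\begin{equation}\label{eq:PE}
\left\{
\begin{aligned}
\partial_t v+u\cdot\nabla v+fv^\perp+\nabla_H p&=\nu_H\Delta_H v+\partial_z(\nu(R)\partial_z v)+G,\\
\partial_t b+u\cdot\nabla b&=\kappa_H\Delta_H b+\partial_z(\kappa(R)\partial_z b),\\
\partial_z p=b,\qquad \Div u&=0
\end{aligned}
\right.
\end{equation}
in $(0,\infty)\times\Omega$, where $\Omega=\T^2\times(0,1)$ and
\[
R=\frac{\partial_z b}{|\partial_z v|^2}
\]
is the \emph{gradient Richardson number}. Here $u=(v,w)$ is the velocity, with horizontal part $v\in\R^2$, $b$ is the buoyancy, $p$ is the pressure, $f\in\R$ is the Coriolis parameter, and $G$ is a given force. The horizontal coefficients $\nu_H$ and $\kappa_H$ are positive constants. The two lids are stress-free and are kept at constant buoyancies:
\begin{equation}\label{eq:BC}
\partial_z v=0,\quad w=0,\quad b=\beta z\quad\text{on } \{z=0\}\cup\{z=1\},
\end{equation}
where $\beta\in\R$.

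Closures of this type express that shear promotes turbulent mixing and that stable stratification suppresses it. They go back at least to Munk--Anderson \cite{MA48}. A standard example in ocean modelling is that of Pacanowski--Philander \cite{PP81}:
\begin{equation}\label{eq:PP}
\nu(R)=\nu_b+\frac{\nu_0}{(1+\alpha R_+)^{n}},\qquad \kappa(R)=\kappa_b+\frac{\nu(R)}{1+\alpha R_+}.
\end{equation}
Typical values are $n=2$, $\alpha=5$, $\nu_0=10^{-2}$, $\nu_b=10^{-4}$, and $\kappa_b=10^{-5}$. By writing $R_+=\max\{R,0\}$, we assign the maximal coefficients to unstably stratified water.

For constant $\nu$ and $\kappa$, the theory is well developed. Lions--Temam--Wang \cite{LTW92} constructed global weak solutions. Cao--Titi \cite{CT07} and Kobelkov \cite{Ko06} proved global well-posedness for large data. No-slip conditions were treated by Kukavica--Ziane \cite{KZ07}, and an $L_q$-theory was given by Hieber--Kashiwabara \cite{HK16}. Cao--Li--Titi \cite{CLT16} removed the vertical viscosity and diffusivity, and Li--Titi \cite{LT17} considered certain bounded discontinuous data.

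Much less is known when the coefficients depend on the gradient of the solution. Korn--Titi \cite{KT23} proved global well-posedness for the Gent--McWilliams--Redi parametrization, with a regularized density inside the eddy operators. For Richardson number closures, Honda \cite{H15} obtained strong solutions of a free surface problem on a short time interval. The horizontally homogeneous version of \eqref{eq:PE}, with prescribed surface fluxes, is known as a mixing layer model. Bennis--Chac\'on Rebollo--G\'omez M\'armol--Lewandowski \cite{BCGL08} studied the linear stability of its equilibria, and Chac\'on Rebollo--G\'omez M\'armol--Rubino \cite{CGR14} proved existence and asymptotic stability for data near an equilibrium. To our knowledge, global existence for large data has been open for \eqref{eq:PP}, even in the horizontally homogeneous case.

The difficulty lies in the \emph{mixing flux}
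\begin{equation}\label{eq:flux}
F(S,B)=(F_1,F_2)=(\nu(R)S,\ \kappa(R)B),\qquad R=B/|S|^2,
\end{equation}
which is evaluated at $(S,B)=(\partial_z v,\partial_z b)$. The energy inequality bounds these derivatives in $L_2$, but their strong convergence is needed to pass to the limit in $F$. For $S\neq0$, the Jacobian of $F$ has the eigenvalue $\nu$ in the direction $(S^\perp,0)$, and on the complementary plane it is the matrix
\begin{equation}\label{eq:jacobian}
\begin{pmatrix}\nu-2R\nu' & \nu'/|S|\\ -2R^2\kappa'|S| & (R\kappa)'\end{pmatrix}.
\end{equation}
If $\nu'(R)\neq0$, then letting $|S|\to0$ with $R$ fixed shows that $F$ is neither Lipschitz nor monotone. Moreover, $(R\kappa)'$ takes negative values for \eqref{eq:PP} with the typical parameters. For a given shear, the buoyancy equation is then backward parabolic in $z$, which is the layering mechanism of Phillips \cite{P72}. Only the coupling with the momentum equation restores parabolicity.

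Our aim is to construct global weak solutions of \eqref{eq:PE}--\eqref{eq:BC} for all bounded initial data (Theorem \ref{thm:main}). When $\nu_H=\kappa_H$, $R\nu'\leq0$, and $\kappa\leq\nu$, the only structural hypothesis is that the determinant of \eqref{eq:jacobian} is uniformly positive. Positivity of this determinant is necessary for parabolicity. The theorem covers \eqref{eq:PP} for all positive parameters (Corollary \ref{cor:PP}). We do not prove uniqueness.

We now describe the argument. Differentiation in $z$ removes the unknown part of the pressure and turns \eqref{eq:PE} into a cross-diffusion system for $(S,B)$. The main new point is that this system has a convex entropy
\[
\Phi(S,B)=|S|^2\phi(B/|S|^2)\approx |S|^2+|B|,
\]
where $\phi$ is given by quadratures in terms of $\nu$ and $\kappa$ (Proposition \ref{prop:entropy}). Although $F$ is not monotone as a function of $(S,B)$, it is monotone as a function of $\nabla\Phi(S,B)$. The use of entropy variables is familiar for cross-diffusion systems, see J\"ungel \cite{J15}. As in the entropy stable schemes of Tadmor \cite{T87}, we integrate along segments in these variables to obtain an inequality for finite differences. This allows us to approximate the mixing term by vertical differences without losing the entropy inequality.

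The growth of $\Phi$ is well suited to the three-dimensional problem. Since $\partial_B\Phi$ is bounded, the stretching term in the equation for $B$ is controlled by the energy. The same holds in the equation for $S$ once $v$ is bounded. We obtain this bound by adapting the estimates of \cite{CLT16,LT17}, which need no regularity of the vertical coefficients. The entropy dissipation then gives compactness of $S$, and of $B$ on the set where the limiting shear is nonzero. On the remaining set the buoyancy flux is monotone in $B$, and the energy identity completes the argument.

Section \ref{sec:2} contains the notation and the main results, and Section \ref{sec:3} collects standard tools. The entropy is constructed in Section \ref{sec:4}. In Section \ref{sec:5}, we derive uniform estimates for the approximate equations, and in Section \ref{sec:6} we prove Theorem \ref{thm:main} and Corollary \ref{cor:PP}. The solvability of the approximate equations is shown in Appendix \ref{app:A}.

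\section{Notation and main results}\label{sec:2}

\subsection{Notation and assumptions}
Let $\T=\R/\mathbb{Z}$. Points of $\Omega$ are written as $(x,z)$ with $x\in\T^2$. The operators $\nabla_H$, $\Div_H$, and $\Delta_H$ act in $x$, while $\nabla$ and $\Div$ act in $(x,z)$. We put $v^\perp=(-v^2,v^1)$. A bar denotes the average in $z$, and $\norm{\cdot}{q}$ denotes the $L_q$-norm in the spatial variables. The letters $C$ and $c$ stand for positive constants which may change from line to line.

\begin{assumption}\label{assump}
There exist $\lambda,\sigma\in(0,1]$ such that $\nu,\kappa:\R\to[\lambda,\lambda^{-1}]$ are Lipschitz functions with the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $|\nu'(R)|+|\kappa'(R)|\leq\lambda^{-1}(1+|R|)^{-1-\sigma}$ for a.e. $R$.
\item For a.e. $R$,
\[
\sd:=\nu(R\kappa)'-2R\nu'\kappa\geq\lambda\quad\text{and}\quad \sm:=(R\kappa)'-2R\nu'\geq\lambda.
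\]
\item $\gamma(\nu_H-\kappa_H)^2<\nu_H\kappa_H$, where
\[
\gamma:=\esssup_{R\in\R}\frac{(R\nu')^2}{(\sqrt{\sd}+\sqrt{\nu\sm})^2}.
\]
\end{enumerate}
\end{assumption}

By (i), the limits $\nu(\pm\infty)$ and $\kappa(\pm\infty)$ exist. If $S=0$ and $B\neq0$, we set $R=\pm\infty$ in \eqref{eq:flux} according to the sign of $B$, and we set $F(0,0)=0$. Then $F:\R^3\to\R^3$ is continuous and $|F(Z)|\leq\lambda^{-1}|Z|$.

\begin{remark}\label{rem:assump}\leavevmode
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The matrix \eqref{eq:jacobian} has determinant $\sd$ and trace $\nu+\sm$. If $\sd(R)<0$, then it has a negative eigenvalue and the system is not parabolic. We also have
\begin{equation}\label{eq:d-m}
\sd-\nu\sm=2R\nu'(\nu-\kappa).
\end{equation}
Thus, if $R\nu'\leq0$ and $\kappa\leq\nu$, then the lower bound for $\sm$ follows from that for $\sd$.
\item Condition (iii) holds whenever $\nu_H=\kappa_H$. Some restriction on $\nu_H/\kappa_H$ is needed for parabolicity. Indeed, at a frequency $(\xi_H,1)$ with $|\xi_H|^2=\tau$, the principal symbol contains the sum of \eqref{eq:jacobian} and $\tau\diag(\nu_H,\kappa_H)$. The determinant of this sum is
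\[
\sd+\tau\big[\nu_H(R\kappa)'+\kappa_H(\nu-2R\nu')\big]+\tau^2\nu_H\kappa_H.
\]
If $(R\kappa)'<0$ and $\nu_H/\kappa_H$ is large, then this is negative for some $\tau>0$. For \eqref{eq:PP} with the typical parameters, $(R\kappa)'<0$ at $R=2/5$. We do not claim that the threshold in (iii) is optimal.
\end{enumerate}
\end{remark}

\begin{definition}
A pair $(v,b)$ is a \emph{global weak solution} to \eqref{eq:PE}--\eqref{eq:BC} with initial data $(v_0,b_0)$ if the following hold for every $T>0$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $v,b\in L_\infty((0,T)\times\Omega)\cap L_2(0,T;H^1(\Omega))\cap C([0,T];L_2(\Omega))$. Moreover, $(v,b)(0)=(v_0,b_0)$, $\Div_H\bar v=0$, and $b=\beta z$ on $\{z=0\}\cup\{z=1\}$.
\item Let $u=(v,w)$, where $w=-\int_0^z\Div_H v\,dz'$. There exists $p\in L_2((0,T)\times\Omega)$ with $\partial_zp=b$ such that
\begin{multline*}
\int_0^T\!\!\int_\Omega\big(-v\cdot\partial_t\varphi-v\cdot(u\cdot\nabla)\varphi+\nu_H\nabla_Hv:\nabla_H\varphi+F_1\cdot\partial_z\varphi\big)\\
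=\int_0^T\!\!\int_\Omega\big(p\Div_H\varphi+(G-fv^\perp)\cdot\varphi\big)
\end{multline*}
for all $\varphi\in C_0^\infty((0,T)\times\overline\Omega)^2$, and
\[
\int_0^T\!\!\int_\Omega\big(-b\,\partial_t\zeta-b\,u\cdot\nabla\zeta+\kappa_H\nabla_Hb\cdot\nabla_H\zeta+F_2\,\partial_z\zeta\big)=0
\]
for all $\zeta\in C_0^\infty((0,T)\times\Omega)$. Here $F=F(\partial_zv,\partial_zb)$.
\end{enumerate}
\end{definition}

\subsection{Main results}

The first result treats a general closure.

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{assump} holds. Let $G\in L_\infty((0,\infty)\times\Omega)^2$, $v_0\in L_\infty(\Omega)^2$ with $\Div_H\bar v_0=0$, and $b_0\in L_\infty(\Omega)$. Then \eqref{eq:PE}--\eqref{eq:BC} has a global weak solution with initial data $(v_0,b_0)$. For every $T>0$, this solution satisfies
\begin{equation}\label{eq:main-1}
\norm{(v,b)}{L_\infty((0,T)\times\Omega)}+\norm{\nabla(v,b)}{L_2((0,T)\times\Omega)}\leq C
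\end{equation}
and
\begin{equation}\label{eq:main-2}
\esssup_{0<t<T}\,t\big(\norm{\partial_zv(t)}{2}^2+\norm{\partial_zb(t)}{1}\big)+\int_0^Tt\norm{\nabla\partial_zv(t)}{2}^2\,dt\leq C,
\end{equation}
where $C$ depends only on $T$, $f$, $\beta$, the coefficients, and the $L_\infty$-norms of $G$, $v_0$, and $b_0$. Moreover, $v$ and $b$ are H\"older continuous on $[\tau,T]\times\overline\Omega$ for all $0<\tau<T$.
\end{theorem}

For the Pacanowski--Philander closure, the first two conditions of Assumption \ref{assump} hold automatically.

\begin{corollary}\label{cor:PP}
Let $\nu$ and $\kappa$ be given by \eqref{eq:PP} with arbitrary positive constants $\nu_0$, $\nu_b$, $\kappa_b$, $\alpha$, and $n$. If
\[
n(\nu_H-\kappa_H)^2<2\nu_H\kappa_H,
\]
then the conclusions of Theorem \ref{thm:main} hold. In particular, they hold if $\nu_H=\kappa_H$, and also if $n=2$ and $1/2\leq\nu_H/\kappa_H\leq2$.
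\end{corollary}

\begin{remark}\leavevmode
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The data need not be small or stably stratified, and the shear may vanish.
\item If $G$, $v_0$, and $b_0$ do not depend on $x$, then the construction can be carried out among functions of $(t,z)$. This gives global solutions of the mixing layer model with the boundary conditions \eqref{eq:BC}. Here $\nu_H$ and $\kappa_H$ play no role, so Assumption \ref{assump} (iii) is not needed.
\item The proof uses reflection across the lids. It does not cover the surface flux conditions of \cite{BCGL08,CGR14} or the free surface of \cite{H15}.
\end{enumerate}
\end{remark}

\section{Preliminaries}\label{sec:3}

\subsection{Reflection and vertical differences}\label{subsec:reflection}
Put $\theta=b-\beta z$ and subtract $\beta z^2/2$ from $p$, so that $\partial_zp=\theta$. We extend $v$, $p$, and $G$ evenly in $z$, and $\theta$ and $w$ oddly, to the torus
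\[
\mathcal{O}=\T^2\times(\R/2\mathbb{Z}).
\]
Functions with these parities are called \emph{symmetric}. We keep the notation $b=\theta+\beta z$, noting that $\nabla b$ is periodic. The flux $F_1$ is odd in $S$ and $F_2$ is even in $S$. Hence a symmetric solution on $\mathcal O$ restricts to a weak solution of \eqref{eq:PE}--\eqref{eq:BC} on $\Omega$. From now on we work on $\mathcal O$, and we write $\mathcal O_T=(0,T)\times\mathcal O$ and $Y=(Y^1,Y^2,Y^3)=(v,\theta)$.

If $\Div_H\bar v=0$, then
\begin{equation}\label{eq:psi}
w=-\Div_H\psi,\qquad\text{where}\quad\psi=\int_0^z(v-\bar v)\,dz'.
\end{equation}
In particular, $\norm{\psi}{q}\leq C\norm{v}{q}$ and $\norm{u}{2}+\norm{\partial_zu}{2}\leq C\norm{v}{H^1}$.

For $0<h<1$, define
\[
D_hg(z)=\frac{g(z+\frac h2)-g(z-\frac h2)}{h},\qquad M_hg(z)=\frac{g(z+\frac h2)+g(z-\frac h2)}{2},
\]
and let $J_hg(z)$ be the average of $g$ over $(z-\frac h2,z+\frac h2)$. The operators $M_h$ and $J_h$ are contractions on every $L_q$, and $D_h=\partial_zJ_h$. Moreover,
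\begin{equation}\label{eq:discrete}
\int_{\mathcal O}g_1D_hg_2=-\int_{\mathcal O}g_2D_hg_1,\qquad D_h(g_1g_2)=M_hg_1\,D_hg_2+D_hg_1\,M_hg_2.
\end{equation}

\subsection{Parabolic estimates}
We will use Ladyzhenskaya's inequality
\begin{equation}\label{eq:Lady}
\norm{g}{L_4(\T^2)}^2\leq C\norm{g}{L_2(\T^2)}\norm{g}{H^1(\T^2)}
\end{equation}
and the embedding of $L_\infty(0,T;L_2)\cap L_2(0,T;H^1)$ into $L_{10/3}(\mathcal O_T)$. We also use the chain rule
\[
\frac{d}{dt}\int_{\mathcal O}\Psi(Z)=\langle\partial_tZ,\nabla\Psi(Z)\rangle,
\]
valid for $\Psi\in C^{1,1}_{\mathrm{loc}}$ and bounded $Z\in L_2(0,T;H^1)$ with $\partial_tZ\in L_2(0,T;H^{-1})$.

The next lemma is a special case of the H\"older estimate of Aronson--Serrin \cite{AS67}.

\begin{lemma}\label{lem:DGN}
Let $A$ be a bounded measurable matrix field on $\mathcal O_T$, not necessarily symmetric, such that $A\xi\cdot\xi\geq c|\xi|^2$. Suppose that $g\in L_\infty(\mathcal O_T)\cap L_2(0,T;H^1)$ is a weak solution of
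\[
\partial_tg-\Div(A\nabla g)=\Div\mathsf G+\mathsf F
\]
with $\mathsf G,\mathsf F\in L_{10}(\mathcal O_T)$. Then $g$ is locally H\"older continuous in $\mathcal O_T$.
\end{lemma}

\subsection{Young measures}
We recall the following form of the fundamental theorem on Young measures, see Ball \cite{B89}.

\begin{lemma}\label{lem:Young}
Let $Z_h$ be a bounded sequence in $L_2(\mathcal O_T)^3$. After passing to a subsequence, there is a measurable family of probability measures $\mu_X$ on $\R^3$, $X\in\mathcal O_T$, with the following properties. Write $\langle H\rangle(X)=\int H\,d\mu_X$ for continuous $H$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $|H(Z)|\leq C(1+|Z|)$, then $H(Z_h)\to\langle H\rangle$ weakly in $L_2(\mathcal O_T)$.
\item If $H\geq0$, then $\liminf\int_{\mathcal O_T}H(Z_h)\geq\int_{\mathcal O_T}\langle H\rangle$.
\item A component of $Z_h$ converges in measure if and only if the corresponding marginal of $\mu_X$ is a Dirac mass for a.e. $X$.
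\end{enumerate}
\end{lemma}

Let $\mu$ be a probability measure on $\R$ with finite second moment, and let $H:\R\to\R$ have at most linear growth. We put
\begin{equation}\label{eq:cov}
\begin{aligned}
\Cov_\mu(H)&=\int BH(B)\,d\mu-\int B\,d\mu\int H(B)\,d\mu\\
&=\frac12\iint(H(B)-H(B'))(B-B')\,d\mu(B)\,d\mu(B').
\end{aligned}
\end{equation}
This is nonnegative if $H$ is nondecreasing. If $H$ is strictly increasing, it vanishes only when $\mu$ is a Dirac mass.

\section{An entropy for the mixing flux}\label{sec:4}

In this section, we work with the variables $Z=(S,B)\in\R^2\times\R$. To measure the compactness of $B$, we introduce
\begin{equation}\label{eq:Xi}
\Xi(S,B)=\frac{|S|^4}{1+|S|^4}\arctan\frac{B}{|S|^2},\qquad\Xi(0,B)=0.
\end{equation}
The function $\Xi$ is bounded. It belongs to $C^1(\R^3)$, since its gradient is $O(|S|^2)$ as $S\to0$, uniformly in $B$. For $S\neq0$, it is strictly increasing in $B$.

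\begin{proposition}\label{prop:entropy}
Under Assumption \ref{assump}, there exists a convex function $\Phi\in W^2_{1,\mathrm{loc}}(\R^3)$, of class $C^1$ on $\{S\neq0\}$, with the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Almost everywhere in $\R^3$,
\begin{gather*}
c(|S|^2+|B|)\leq\Phi\leq C(|S|^2+|B|),\\
|\nabla_S\Phi|\leq C|S|,\qquad|\partial_B\Phi|+|\nabla_S^2\Phi|\leq C.
\end{gather*}
\item For all $Z_0=(S_0,B_0)$ and $Z_1=(S_1,B_1)$ with $S_0\neq0$ and $S_1\neq0$,
\begin{equation}\label{eq:monotone}
\big(\nabla\Phi(Z_1)-\nabla\Phi(Z_0)\big)\cdot\big(F(Z_1)-F(Z_0)\big)\geq0.
\end{equation}
\item Let $\mathbf A=\diag(\nu_H,\nu_H,\kappa_H)$. For a.e. $Z$ and all $\dot Z=(\dot S,\dot B)\in\R^3$,
\begin{align}
\nabla^2\Phi(Z)\dot Z\cdot\mathbf A\dot Z&\geq c\,\nabla^2\Phi(Z)\dot Z\cdot\dot Z,\label{eq:horizontal}\\
\nabla^2\Phi(Z)\dot Z\cdot\dot Z&\geq c\big(|\dot S|^2+|\nabla\Xi(Z)\cdot\dot Z|^2\big).\label{eq:coercive}
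\end{align}
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1. Definition of $\Phi$.} Put $\mathsf s=\sqrt{\sd}+\sqrt{\nu\sm}$ and
\[
k=k_0+\omega,\qquad k_0=\frac{2(\nu')^2}{\mathsf s^2},\qquad\omega=\frac{\omega_0}{(1+R^2)^2},
\]
where $\omega_0>0$ is a small constant. We choose it so that
\begin{equation}\label{eq:omega}
R^2(\nu-\kappa)^2\omega\leq2\sqrt{\sd\nu\sm}\quad\text{and}\quad R^2k\,(\nu_H-\kappa_H)^2\leq2\vartheta^2\nu_H\kappa_H
\end{equation}
for a.e. $R$ and some $\vartheta\in(0,1)$. This is possible by Assumption \ref{assump} (ii) and (iii), because $R^2k_0\leq2\gamma$. By Assumption \ref{assump} (i),
\[
(1+R^2)k\leq C\quad\text{and}\quad\int_\R(1+|R|)k\,dR<\infty.
\]
Hence the function
\[
g(R)=\exp\Big(-\int_0^Rrk(r)\,dr\Big)
\]
lies between two positive constants. Define $\phi$ by $\phi''=kg$, $\phi(0)=1$, and $\phi'(0)=0$. Then $\phi$ is strictly convex, $\phi'$ is bounded, and $\phi$ is comparable to $1+|R|$. Since $g'=-Rkg=-R\phi''$, we also have $\phi-R\phi'=g$.

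For $S\neq0$, set $\Phi(S,B)=|S|^2\phi(R)$, where $R=B/|S|^2$. It extends continuously to $S=0$ by $\Phi(0,B)=\phi'(\pm\infty)B$ for $\pm B\geq0$. On $\{S\neq0\}$,
\begin{equation}\label{eq:gradPhi}
\nabla\Phi(S,B)=\big(2g(R)S,\ \phi'(R)\big).
\end{equation}
This gives all the bounds in (i) except the one for $\nabla_S^2\Phi$.

\emph{Step 2. The basic identity.} We regard $(S,R)$ as independent variables, so that
\[
Z=(S,R|S|^2),\qquad\xi:=(2g(R)S,\phi'(R)),\qquad F=(\nu(R)S,R\kappa(R)|S|^2).
\]
Let dots denote derivatives along a curve $(S(t),R(t))$, and put $y=\dot RS\in\R^2$ and $\delta=R(\nu-\kappa)$. Using $g'=-Rkg$ and $\phi''=kg$, we compute
\begin{equation}\label{eq:identity}
\begin{aligned}
\dot\xi\cdot\dot F&=2g(\dot S-Rky)\cdot(\nu\dot S+\nu'y)+kg\big(2R\kappa\,\dot S\cdot y+(R\kappa)'|y|^2\big)\\
&=g\big\{2\nu|\dot S|^2+2(\nu'-k\delta)\,\dot S\cdot y+k\sm|y|^2\big\}.
\end{aligned}
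\end{equation}
The last expression is nonnegative provided that $(\nu'-k\delta)^2\leq2k\nu\sm$.

To verify this inequality, note that $2\nu'\delta=\sd-\nu\sm$ by \eqref{eq:d-m}. Therefore $\delta^2k_0=\frac12(\sqrt{\sd}-\sqrt{\nu\sm})^2$, and
\begin{align*}
(\nu'-k\delta)^2-2k\nu\sm&=\delta^2k^2-(\sd+\nu\sm)k+(\nu')^2\\
&=(k-k_0)\big(\delta^2k-\tfrac12\mathsf s^2\big)=\omega\big(\delta^2\omega-2\sqrt{\sd\nu\sm}\big).
\end{align*}
This is nonpositive by \eqref{eq:omega}. Thus
\begin{equation}\label{eq:infinitesimal}
\dot\xi\cdot\dot F\geq0.
\end{equation}

\emph{Step 3. Proof of \textnormal{(ii)}.} The map $(S,R)\mapsto\xi$ is a locally bi-Lipschitz bijection from $\R^2\times\R$ onto the convex set $\R^2\times\phi'(\R)$. Hence the segment
\[
\xi(t)=(1-t)\nabla\Phi(Z_0)+t\nabla\Phi(Z_1),\qquad0\leq t\leq1,
\]
is the image of a Lipschitz curve $(S(t),R(t))$. Since $\phi'(R(t))$ is affine in $t$, the function $R(t)$ is either constant or bi-Lipschitz. In both cases the chain rule applies, and \eqref{eq:infinitesimal} holds for a.e. $t$. The computation in Step 2 remains valid if $S(t)$ passes through zero. As $\dot\xi=\nabla\Phi(Z_1)-\nabla\Phi(Z_0)$ is constant, integration over $[0,1]$ gives \eqref{eq:monotone}.

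\emph{Step 4. The Hessian.} The identity \eqref{eq:identity} is purely algebraic. It stays true, with the same $g$ and $k$, when $\nu$ and $\kappa$ are replaced by constants. Taking both constants equal to one, we find that for a.e. $Z$,
\begin{equation}\label{eq:Hessian}
\nabla^2\Phi(Z)\dot Z\cdot\dot Z=g\big(2|\dot S|^2+k|y|^2\big),\qquad y=\dot RS,\quad\dot R=\frac{\dot B-2RS\cdot\dot S}{|S|^2}.
\end{equation}
If $\dot B=0$, then $|y|\leq2|R||\dot S|$. Since $R^2k$ is bounded, it follows that $|\nabla_S^2\Phi|\leq C$. Also $\partial_B^2\Phi=|S|^{-2}\phi''(B/|S|^2)$ is locally integrable, because $\phi''\in L_1(\R)$. The Hessian is nonnegative, so all its entries are locally integrable in $\R^3$. The line $\{S=0\}$ has codimension two and $\nabla\Phi$ is locally bounded, so this line is removable. Consequently $\Phi\in W^2_{1,\mathrm{loc}}(\R^3)$ and $\Phi$ is convex.

Next we take the constants $\nu_H$ and $\kappa_H$ in \eqref{eq:identity}. By \eqref{eq:omega},
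\begin{align*}
\nabla^2\Phi(Z)\dot Z\cdot\mathbf A\dot Z&=g\big\{2\nu_H|\dot S|^2-2kR(\nu_H-\kappa_H)\dot S\cdot y+k\kappa_H|y|^2\big\}\\
&\geq(1-\vartheta)g\big(2\nu_H|\dot S|^2+k\kappa_H|y|^2\big),
\end{align*}
which implies \eqref{eq:horizontal}. Finally, $|S|^4/(1+|S|^4)\leq|S|$ and $k\geq\omega$ yield
\[
|\nabla\Xi(Z)\cdot\dot Z|\leq C|\dot S|+\frac{|y|}{1+R^2}\leq C\big(|\dot S|+\sqrt k\,|y|\big).
\]
Together with \eqref{eq:Hessian}, this proves \eqref{eq:coercive}.
\end{proof}

\section{Equations with discretized vertical mixing}\label{sec:5}

We first split off a small linear part of the flux. For $\varepsilon>0$, let
\[
F^*(Z)=F(Z)-\varepsilon Z.
\]
This is the flux of the closure $(\nu-\varepsilon,\kappa-\varepsilon)$, for which $\sd$ and $\sm$ are replaced by $\sd-\varepsilon(\nu+\sm)+\varepsilon^2$ and $\sm-\varepsilon$. We fix $\varepsilon$ so small that this closure still satisfies Assumption \ref{assump}, with a smaller $\lambda$. From now on, $\Phi$ is the function given by Proposition \ref{prop:entropy} for $F^*$. The number $\varepsilon$ is not sent to zero.

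For $0<h<1$, let $u^h=(v^h,w^h)$ and $\psi^h$ be the convolutions of $u$ and $\psi$ with a standard radial mollifier of radius $h$ in $(x,z)$. We consider the following system on $(0,\infty)\times\mathcal O$:
\begin{equation}\label{eq:approx}
\left\{
\begin{aligned}
\partial_tv+u^h\cdot\nabla v+fv^\perp+\nabla_Hp&=\nu_H\Delta_Hv+\varepsilon\partial_z^2v+D_hF_1^*(Z)+G,\\
\partial_t\theta+u^h\cdot\nabla\theta+\beta w^h&=\kappa_H\Delta_H\theta+\varepsilon\partial_z^2\theta+D_hF_2^*(Z),\\
\partial_zp=\theta,\qquad\Div_H\bar v&=0,
\end{aligned}
\right.
\end{equation}
where
\[
Z=(S,B)=(D_hv,D_hb)=(D_hv,\beta+D_h\theta).
\]
The initial value is $Y_0=(v_0,b_0-\beta z)$, extended symmetrically.

Averaging the first equation in $z$ and taking its divergence, we see that up to a function of $t$, the pressure is $p=p_1+p_2$, where
\begin{equation}\label{eq:pressure}
\begin{aligned}
p_1&=\sum_{i,j=1}^2(-\Delta_H)^{-1}\partial_i\partial_j\,\overline{v^i(v^h)^j},\\
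p_2&=(-\Delta_H)^{-1}\Div_H(f\bar v^\perp-\bar G)+I-\bar I,\qquad I=\int_0^z\theta\,dz'.
\end{aligned}
\end{equation}

The proof of the following lemma is standard and is given in Appendix \ref{app:A}.

\begin{lemma}\label{lem:approx}
For every $h\in(0,1)$, the problem \eqref{eq:approx} has a symmetric weak solution with $Y(0)=Y_0$ such that, for all $T>0$,
\[
Y\in L_\infty(\mathcal O_T)\cap L_2(0,T;H^1),\qquad\partial_tY\in L_2(0,T;H^{-1}).
\]
\end{lemma}

In the rest of this section, $Y$ is such a solution and $T>0$ is fixed. Constants have the same dependence as in Theorem \ref{thm:main}. In particular, they are independent of $h$.

We begin with bounds which use only that the vertical coefficients are nonnegative and bounded. Step 2 below is a version of the $L_q$-estimate of Cao--Li--Titi \cite{CLT16}. For constant coefficients, an $L_\infty$-bound was obtained in \cite{LT17}.

\begin{lemma}\label{lem:bounded}
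We have
\[
\norm{Y}{L_\infty(\mathcal O_T)}+\norm{\nabla Y}{L_2(\mathcal O_T)}+\norm{p}{L_{10}(\mathcal O_T)}+\norm{\partial_tY}{L_2(0,T;H^{-1})}\leq C.
\]
\end{lemma}

\begin{proof}
Write $F_1^*(Z)=K_1S$ and $F_2^*(Z)=K_3B$ with measurable functions $0\leq K_1,K_3\leq\lambda^{-1}$, and put $K_2=K_1$. Let $a_1=a_2=\nu_H$ and $a_3=\kappa_H$. By \eqref{eq:psi}, each component of $Y$ solves
\begin{equation}\label{eq:components}
\partial_tY^i+u^h\cdot\nabla Y^i-a_i\Delta_HY^i-\varepsilon\partial_z^2Y^i-D_h(K_iD_hY^i)=\Div\mathsf G^i+\mathsf F^i,
\end{equation}
where
\[
\mathsf G^i=-pe_i,\quad\mathsf F^i=(G-fv^\perp)^i\quad(i=1,2),\qquad\mathsf G^3=\beta(\psi^h,J_hK_3),\quad\mathsf F^3=0.
\]
Let $\mathsf G_0^i$ be obtained from $\mathsf G^i$ by replacing $p$ with $p_2$. For $2\leq q<\infty$,
\begin{equation}\label{eq:G0}
\norm{\mathsf G_0^i}{q}+\norm{\mathsf F^i}{q}\leq C(1+\norm{Y}{q}).
\end{equation}
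We will test \eqref{eq:components} with $H(Y^i)$, where $H$ is nondecreasing and locally Lipschitz. The transport term then vanishes. By \eqref{eq:discrete}, the difference term gives $\int K_iD_hY^i\,D_hH(Y^i)\geq0$, and we discard it.

\emph{Step 1. Energy.} Take $H(s)=s$ and sum over $i$. Since $p_1$ does not depend on $z$ and $\Div_H\bar v=0$, it does not contribute. By \eqref{eq:G0} and Gronwall's inequality,
\begin{equation}\label{eq:energy}
\sup_{t\leq T}\norm{Y(t)}{2}^2+\int_0^T\norm{\nabla Y}{2}^2\,dt\leq C.
\end{equation}
Define $E=(1+\overline{|v|^2})^{1/2}$, a function of $(t,x)$. Then $|\nabla_HE|^2\leq\overline{|\nabla_Hv|^2}$, so \eqref{eq:Lady} and \eqref{eq:energy} give
\begin{equation}\label{eq:E4}
\int_0^T\norm{E}{4}^4\,dt\leq C.
\end{equation}

\emph{Step 2. An $L_q$-bound.} Let $q=20$, $H(s)=|s|^{q-2}s$, and
\[
W=\Big(1+\sum_i\overline{|Y^i|^q}\Big)^{1/2}.
\]
Then $E\leq CW^{2/q}$ and $|\nabla_HW|^2\leq C\sum_i\overline{|Y^i|^{q-2}|\nabla_HY^i|^2}$. Young's inequality, \eqref{eq:G0}, and H\"older's inequality in $z$ lead to
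\begin{equation}\label{eq:W}
\frac{d}{dt}\norm{W}{2}^2+c\norm{\nabla_HW}{2}^2\leq C\norm{W}{2}^2+C\int_{\T^2}p_1^2W^{2-4/q}\,dx.
\end{equation}
Let $1/r=1/4+1/(2q)$. By Minkowski's inequality, the $L_4(\T^2)$-norm of $(\overline{|v^h|^2})^{1/2}$ is at most $\norm{E}{4}$. Hence the Calder\'on--Zygmund estimate on $\T^2$ yields
\[
\norm{p_1}{r}\leq C\norm{E}{4}\norm{E}{2q}\leq C\norm{E}{4}\norm{W}{4}^{2/q}.
\]
It follows from H\"older's inequality and \eqref{eq:Lady} that
\[
\int_{\T^2}p_1^2W^{2-4/q}\,dx\leq\norm{p_1}{r}^2\norm{W}{4}^{2-4/q}\leq C\norm{E}{4}^2\norm{W}{2}\norm{W}{H^1}.
\]
We insert this in \eqref{eq:W} and absorb the gradient of $W$. Since $E\geq1$, we obtain
\[
\frac{d}{dt}\norm{W}{2}^2\leq C\norm{E}{4}^4\norm{W}{2}^2.
\]
By \eqref{eq:E4}, $\sup_{t\leq T}\norm{Y(t)}{20}\leq C$. In view of \eqref{eq:pressure} and \eqref{eq:G0}, the functions $p$, $\mathsf G^i$, and $\mathsf F^i$ are then bounded in $L_{10}(\mathcal O_T)$.

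\emph{Step 3. The $L_\infty$-bound.} For $l\geq\norm{Y_0}{\infty}$, take $H(s)=(s-l)_+$ and let $A_l=\{Y^i>l\}\subset\mathcal O_T$. By Step 2 and the embedding into $L_{10/3}(\mathcal O_T)$,
\[
\norm{(Y^i-l)_+}{L_{10/3}(\mathcal O_T)}^2\leq C\int_{A_l}\big(|\mathsf G^i|^2+|\mathsf F^i|^2+|Y^i|^2\big)\leq C|A_l|^{4/5}.
\]
Thus $|A_{l'}|\leq C(l'-l)^{-10/3}|A_l|^{4/3}$ for $l'>l$. Since $4/3>1$, Stampacchia's iteration shows that $Y^i\leq C$. The same argument applies to $-Y^i$.

Finally, $u^hY^i$ and $J_h(K_iD_hY^i)$ are now bounded in $L_2(\mathcal O_T)$. The bound for $\partial_tY$ therefore follows from \eqref{eq:components}.
\end{proof}

The next proposition is the entropy estimate.

\begin{proposition}\label{prop:shear}
We have
\[
\sup_{t\leq T}\,t\big(\norm{S(t)}{2}^2+\norm{B(t)}{1}\big)+\int_0^Tt\big(\norm{\nabla S}{2}^2+\norm{\nabla(\Xi(Z))}{2}^2\big)\,dt\leq C.
\]
\end{proposition}

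\begin{proof}
We apply $D_h$ to \eqref{eq:approx} and use \eqref{eq:discrete}. Note that $D_hp=J_h\theta$, and that $M_hu^h$ and $D_hu^h$ are divergence free. We get
\begin{equation}\label{eq:Z}
\partial_tZ+M_hu^h\cdot\nabla Z-\mathbf A\Delta_HZ-\varepsilon\partial_z^2Z-D_hD_hF^*(Z)=\big(\Div\mathsf H-fS^\perp,\ \mathsf R\big).
\end{equation}
Here the rows of $\mathsf H$ and the scalar $\mathsf R$ are
\[
\mathsf H^i=-(M_hv^i)D_hu^h-(J_h\theta)e_i+(J_hG^i)e_3\quad(i=1,2),\qquad\mathsf R=-D_hu^h\cdot\nabla M_hb.
\]
Put $e(t)=1+\norm{\nabla Y(t)}{2}^2$. Since $\norm{D_hu^h}{2}\leq\norm{\partial_zu}{2}\leq C\norm{v}{H^1}$, Lemma \ref{lem:bounded} implies that
\begin{equation}\label{eq:sources}
\norm{\mathsf H}{2}^2+\norm{\mathsf R}{1}+\norm{Z}{2}^2\leq Ce(t),\qquad\int_0^Te(t)\,dt\leq C.
\end{equation}

As $\Phi$ is not smooth, we use $\Phi_\eta=\rho_\eta*\Phi$, where $\rho_\eta$ is a standard mollifier on $\R^3$ and $0<\eta<1$. Set
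\[
\mathcal Q_\eta=\sum_{j=1}^3\nabla^2\Phi_\eta(Z)\partial_jZ\cdot\partial_jZ,\qquad\mathcal D_\eta=\int_{\mathcal O}D_h\big(\nabla\Phi_\eta(Z)\big)\cdot D_hF^*(Z).
\]
The inequality \eqref{eq:horizontal} is linear in the Hessian, so it holds for $\Phi_\eta$ as well. By Proposition \ref{prop:entropy} (i),
\[
|\nabla_S\Phi_\eta|\leq C(1+|S|),\qquad|\partial_B\Phi_\eta|+|\nabla_S^2\Phi_\eta|\leq C.
\]
The last bound and the Cauchy--Schwarz inequality for the nonnegative matrix $\nabla^2\Phi_\eta$ give
\begin{equation}\label{eq:CS}
\big|\nabla\big(\nabla_S\Phi_\eta(Z)\big)\big|^2\leq C\mathcal Q_\eta.
\end{equation}

For fixed $h$, the function $Z$ is bounded and has the same regularity as $Y$. We may therefore test \eqref{eq:Z} with $\nabla\Phi_\eta(Z)$. The transport term vanishes, and we obtain
\begin{multline*}
\frac{d}{dt}\int_{\mathcal O}\Phi_\eta(Z)+c\int_{\mathcal O}\mathcal Q_\eta+\mathcal D_\eta\\
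\leq\int_{\mathcal O}|\mathsf H|\,\big|\nabla\big(\nabla_S\Phi_\eta(Z)\big)\big|+C\big(1+\norm{S}{2}^2+\norm{\mathsf R}{1}\big).
\end{multline*}
By \eqref{eq:sources} and \eqref{eq:CS}, the right-hand side is at most $\frac c2\int\mathcal Q_\eta+Ce(t)$. Moreover, $0\leq\int\Phi_\eta(Z)\leq Ce(t)$. Multiplying by $t$ and integrating, we find that for $t_1\leq T$,
\begin{equation}\label{eq:entropy-eta}
t_1\int_{\mathcal O}\Phi_\eta(Z(t_1))+\frac c2\int_0^{t_1}t\int_{\mathcal O}\mathcal Q_\eta\,dt+\int_0^{t_1}t\,\mathcal D_\eta\,dt\leq C.
\end{equation}

It remains to let $\eta\to0$ with $h$ fixed. Let $Z_0$ and $Z_1$ range over a bounded subset of $\R^3$. For a.e. $Z'$, the inequality \eqref{eq:monotone} for $F^*$ applies to the pair $Z_0-Z'$, $Z_1-Z'$. We integrate it against $\rho_\eta(Z')$. Since $\nabla\Phi$ is locally bounded and $F^*$ is locally uniformly continuous, this gives
\[
\big(\nabla\Phi_\eta(Z_1)-\nabla\Phi_\eta(Z_0)\big)\cdot\big(F^*(Z_1)-F^*(Z_0)\big)\geq-o(1)
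\]
as $\eta\to0$, uniformly in $Z_0$ and $Z_1$. Hence $\mathcal D_\eta\geq-o(1)$ uniformly in $t$.

Next, the right-hand side of \eqref{eq:coercive} is a quadratic form in $\dot Z$ which depends continuously on $Z$. Mollifying \eqref{eq:coercive}, we deduce that
\[
\liminf_{\eta\to0}\mathcal Q_\eta\geq c\big(|\nabla S|^2+|\nabla(\Xi(Z))|^2\big)\quad\text{a.e.}
\]
The assertion now follows from \eqref{eq:entropy-eta}, Fatou's lemma, and the lower bound for $\Phi$.
\end{proof}

\section{Equations with Richardson number dependent mixing}\label{sec:6}

We now let $h\to0$. Denote the solutions of \eqref{eq:approx} by $Y_h=(v_h,\theta_h)$ and $p_h$, and write $Z_h=(S_h,B_h)$. The mollified velocity built from $v_h$ is still denoted by $u^h=(v^h,w^h)$.

By Lemma \ref{lem:bounded}, the Aubin--Lions lemma, and a diagonal argument, there is a sequence $h\to0$ such that for every $T>0$,
\begin{gather*}
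Y_h\to Y=(v,\theta)\quad\text{in }L_2(\mathcal O_T),\qquad Y_h(T)\to Y(T)\quad\text{weakly in }L_2(\mathcal O),\\
\nabla Y_h\to\nabla Y,\quad u^h\to u,\quad F^*(Z_h)\to\mathcal F\quad\text{weakly in }L_2(\mathcal O_T),
\end{gather*}
and $p_h\to p$ weakly in $L_{10}(\mathcal O_T)$. The limit is symmetric, satisfies the bounds of Lemma \ref{lem:bounded}, and belongs to $C([0,T];L_2)$ with $Y(0)=Y_0$.

Put $Z=(S,B)=(\partial_zv,\beta+\partial_z\theta)$. Since $D_h=\partial_zJ_h$, we have
\begin{equation}\label{eq:H-1}
Z_h\to Z\quad\text{weakly in }L_2(\mathcal O_T)\text{ and strongly in }L_2(0,T;H^{-1}).
\end{equation}
Passing to the limit in \eqref{eq:approx}, we obtain $\partial_zp=\theta$, $\Div_H\bar v=0$, and
\begin{equation}\label{eq:limit}
\left\{
\begin{aligned}
\partial_tv+\Div(v\otimes u)+fv^\perp+\nabla_Hp&=\nu_H\Delta_Hv+\partial_z(\varepsilon S+\mathcal F_1)+G,\\
\partial_t\theta+\Div(\theta u)+\beta w&=\kappa_H\Delta_H\theta+\partial_z(\varepsilon B+\mathcal F_2).
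\end{aligned}
\right.
\end{equation}
The following lemma identifies $\mathcal F$.

\begin{lemma}\label{lem:compact}
For every $T>0$, a subsequence of $Z_h$ converges to $Z$ a.e. in $\mathcal O_T$. Consequently, $\mathcal F=F^*(Z)$.
\end{lemma}

\begin{proof}
Let $\mu_X$ be the Young measure of a subsequence of $Z_h$, as in Lemma \ref{lem:Young}.

\emph{Step 1. The shear.} By Proposition \ref{prop:shear}, $S_h$ is bounded in $L_2(\tau,T;H^1)$ for each $\tau>0$. Interpolating with \eqref{eq:H-1}, we see that $S_h\to S$ in $L_2((\tau,T)\times\mathcal O)$. Hence
\[
\mu_X=\delta_{S(X)}\otimes\mu'_X,
\]
where $\mu'_X$ is a probability measure on $\R$ with mean $B(X)$ and finite second moment for a.e. $X$.

\emph{Step 2. The set $\{S\neq0\}$.} Let $\chi\in C_0^\infty(0,T)$ be nonnegative. By Proposition \ref{prop:shear}, $\chi\,\Xi(Z_h)\to\chi\langle\Xi\rangle$ weakly in $L_2(0,T;H^1)$. Together with \eqref{eq:H-1}, this yields
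\[
\int_{\mathcal O_T}\chi\,\Xi(Z_h)B_h\to\int_{\mathcal O_T}\chi\langle\Xi\rangle B.
\]
Since $\Xi$ is bounded, Lemma \ref{lem:Young} (i) also applies to the product $\Xi(Z_h)B_h$. Comparing the two limits, we get
\[
\int_{\mathcal O_T}\chi\Cov_{\mu'_X}\big(\Xi(S(X),\cdot)\big)\,dX=0.
\]
The integrand is nonnegative, and $\Xi(S,\cdot)$ is strictly increasing if $S\neq0$. By \eqref{eq:cov}, $\mu'_X$ is a Dirac mass for a.e. $X\in\{S\neq0\}$.

\emph{Step 3. The set $\{S=0\}$.} Testing the second equation of \eqref{eq:approx} with $\theta_h$ gives
\begin{multline*}
\frac12\norm{\theta_h(T)}{2}^2+\int_{\mathcal O_T}\big(\kappa_H|\nabla_H\theta_h|^2+\varepsilon|\partial_z\theta_h|^2\big)\\
+\int_{\mathcal O_T}\big(F_2^*(Z_h)(B_h-\beta)+\beta w^h\theta_h\big)=\frac12\norm{\theta(0)}{2}^2.
\end{multline*}
Since $\theta$ is bounded and $u\in L_2(\mathcal O_T)$ is divergence free, we may also test the second equation of \eqref{eq:limit} with $\theta$. This gives the same identity for the limit, with $\mathcal F_2$ in place of $F_2^*(Z_h)$. By weak lower semicontinuity and the strong convergence of $\theta_h$, it follows that
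\[
\limsup_{h\to0}\int_{\mathcal O_T}F_2^*(Z_h)B_h\leq\int_{\mathcal O_T}\mathcal F_2B.
\]
Now $\mathcal F_2=\langle F_2^*\rangle$, and $F_2^*(Z_h)B_h$ is a nonnegative continuous function of $Z_h$. By Lemma \ref{lem:Young} (ii),
\[
\int_{\mathcal O_T}\Cov_{\mu'_X}\big(F_2^*(S(X),\cdot)\big)\,dX\leq0.
\]
On $\{S\neq0\}$, the integrand vanishes by Step 2. On $\{S=0\}$, the function
\[
B'\mapsto F_2^*(0,B')=(\kappa(\pm\infty)-\varepsilon)B',\qquad\pm B'\geq0,
\]
is strictly increasing. Hence $\mu'_X$ is a Dirac mass for a.e. $X$ in this set too.

By Lemma \ref{lem:Young} (iii), $Z_h\to Z$ in measure, and so a.e. along a further subsequence. By Lemma \ref{lem:Young} (i), $\mathcal F=\langle F^*\rangle=F^*(Z)$.
\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:compact}, $\varepsilon Z+\mathcal F=F(Z)$. Hence \eqref{eq:limit} is the system \eqref{eq:PE} for $v$ and $b=\theta+\beta z$. By Subsection \ref{subsec:reflection}, the restriction of $(v,b)$ to $\Omega$ is a global weak solution. The estimates \eqref{eq:main-1} and \eqref{eq:main-2} follow from Lemma \ref{lem:bounded} and Proposition \ref{prop:shear} by Fatou's lemma and weak lower semicontinuity.

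For the H\"older continuity, we absorb the transport term into the diffusion matrix, as in Osada \cite{O87}. By \eqref{eq:psi}, for $g\in H^1(\mathcal O)$ we have, in the sense of distributions,
\[
u\cdot\nabla g=\partial_z(\psi\cdot\nabla_Hg)-\Div_H(\psi\,\partial_zg)+\Div_H(\bar vg).
\]
Write $F(Z)=(K_1S,K_3B)$ with measurable $K_1,K_3\in[\lambda,\lambda^{-1}]$, and put $K_2=K_1$. With $a_i$ as in \eqref{eq:components}, each component of $Y$ solves
\[
\partial_tY^i-\Div(A_i\nabla Y^i)=\Div\mathsf G^i+\mathsf F^i,\qquad A_i=\begin{pmatrix}a_iI_2&\psi\\-\psi^{\top}&K_i\end{pmatrix},
\]
where now
\begin{gather*}
\mathsf G^i=-(\bar vY^i,0)-pe_i,\qquad\mathsf F^i=(G-fv^\perp)^i\qquad(i=1,2),\\
\mathsf G^3=(\beta\psi-\bar v\theta,\ \beta K_3),\qquad\mathsf F^3=0.
\end{gather*}
Since $v$ is bounded, so is $\psi$. The matrices $A_i$ are therefore bounded, and their symmetric parts are uniformly positive. The functions $\mathsf G^i$ and $\mathsf F^i$ belong to $L_{10}(\mathcal O_{T+1})$. By Lemma \ref{lem:DGN}, $Y$ is H\"older continuous on $[\tau,T]\times\mathcal O$, which finishes the proof.
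\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:PP}]
We verify Assumption \ref{assump}. Condition (i) holds with $\sigma=\min\{n,1\}$. For $R<0$, we have $\nu'=\kappa'=0$, $\sd=\nu\kappa$, and $\sm=\kappa$, so only $R>0$ needs to be considered. Put
\[
a=-\frac{R\nu'}{\nu}=n\,\frac{\alpha R}{1+\alpha R}\,\frac{\nu-\nu_b}{\nu}\in(0,n).
\]
From $\kappa-\kappa_b=\nu/(1+\alpha R)$, we get
\[
-R\kappa'=(\kappa-\kappa_b)\Big(a+\frac{\alpha R}{1+\alpha R}\Big)\leq(\kappa-\kappa_b)(1+a).
\]
Thus $P:=\kappa(1+a)+R\kappa'\geq\kappa_b(1+a)$. Since $\kappa-\kappa_b\leq\nu$, it follows that
\[
\sd=\nu P+a\nu\kappa\geq\nu_b\kappa_b,\qquad\sm=P+a(2\nu-\kappa)\geq\kappa_b+a\nu.
\]
This proves (ii). Finally, $\sd+\nu\sm=2\nu P+2a\nu^2\geq2a\nu^2$, so
\[
\frac{(R\nu')^2}{(\sqrt{\sd}+\sqrt{\nu\sm})^2}\leq\frac{a^2\nu^2}{\sd+\nu\sm}\leq\frac a2.
\]
Hence $\gamma\leq n/2$, and (iii) follows from the hypothesis on $\nu_H$ and $\kappa_H$.
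\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:approx}}\label{app:A}

Here $h$ is fixed, and constants may depend on it. We use Galerkin's method in the spaces of symmetric trigonometric polynomials $(v,\theta)$ with $\Div_H\bar v=0$. The $z$-independent part of the pressure does not appear in the Galerkin system. The right-hand side of this system is continuous because $F^*$ is, so Peano's theorem gives local solutions.

Step 1 of the proof of Lemma \ref{lem:bounded} uses only the test function $Y$. Hence the Galerkin solutions are global and satisfy \eqref{eq:energy}. Since $\norm{u^h}{\infty}\leq C\norm{v}{2}$, their time derivatives are bounded in $L_2(0,T;H^{-1})$. By the Aubin--Lions lemma, a subsequence converges in $L_2(\mathcal O_T)$ for every $T$. The operator $D_h$ is bounded on $L_2$, and $F^*$ is continuous with linear growth, so we can pass to the limit in all terms. The limit is a symmetric weak solution of \eqref{eq:approx}, with $p$ given by \eqref{eq:pressure}, and
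\[
Y\in C([0,T];L_2)\cap L_2(0,T;H^1),\qquad\partial_tY\in L_2(0,T;H^{-1}).
\]

It remains to show that $Y$ is bounded. Each component solves an equation with constant coefficients,
\[
\partial_tY^i-a_i\Delta_HY^i-\varepsilon\partial_z^2Y^i=\Div\widetilde{\mathsf G}^i+\widetilde{\mathsf F}^i.
\]
Since $u^h\in L_\infty(\mathcal O_T)$, \eqref{eq:pressure} and \eqref{eq:components} show that
\[
\norm{\widetilde{\mathsf G}^i(t)}{r}+\norm{\widetilde{\mathsf F}^i(t)}{r}\leq C(1+\norm{Y(t)}{r})\quad\text{for }r=2,4.
\]
For $0<t\leq T$, the corresponding heat semigroup and its gradient map $L_2$ to $L_4$, and $L_4$ to $L_\infty$, with norm at most $Ct^{-7/8}$. This function is integrable and $Y_0$ is bounded. Duhamel's formula therefore gives first $Y\in L_\infty(0,T;L_4)$ and then $Y\in L_\infty(\mathcal O_T)$. \qed

\begin{thebibliography}{99}

\bibitem{AS67} D. G. Aronson and J. Serrin, \emph{Local behavior of solutions of quasilinear parabolic equations}, Arch. Rational Mech. Anal. \textbf{25} (1967), 81--122.

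\bibitem{B89} J. M. Ball, \emph{A version of the fundamental theorem for Young measures}, PDEs and continuum models of phase transitions, Lecture Notes in Phys., vol. 344, Springer, 1989, pp. 207--215.

\bibitem{BCGL08} A.-C. Bennis, T. Chac\'on Rebollo, M. G\'omez M\'armol, and R. Lewandowski, \emph{Stability of some turbulent vertical models for the ocean mixing boundary layer}, Appl. Math. Lett. \textbf{21} (2008), 128--133.

\bibitem{CLT16} C. Cao, J. Li, and E. S. Titi, \emph{Global well-posedness of the three-dimensional primitive equations with only horizontal viscosity and diffusion}, Comm. Pure Appl. Math. \textbf{69} (2016), 1492--1531.

\bibitem{CT07} C. Cao and E. S. Titi, \emph{Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics}, Ann. of Math. (2) \textbf{166} (2007), 245--267.

\bibitem{CGR14} T. Chac\'on Rebollo, M. G\'omez M\'armol, and S. Rubino, \emph{On the existence and asymptotic stability of solutions for unsteady mixing-layer models}, Discrete Contin. Dyn. Syst. \textbf{34} (2014), 421--436.

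\bibitem{HK16} M. Hieber and T. Kashiwabara, \emph{Global strong well-posedness of the three dimensional primitive equations in $L^p$-spaces}, Arch. Ration. Mech. Anal. \textbf{221} (2016), 1077--1115.

\bibitem{H15} H. Honda, \emph{Small-time solvability of primitive equations for the ocean with spatially-varying vertical mixing}, ESAIM Math. Model. Numer. Anal. \textbf{49} (2015), 875--919.

\bibitem{J15} A. J\"ungel, \emph{The boundedness-by-entropy method for cross-diffusion systems}, Nonlinearity \textbf{28} (2015), 1963--2001.

\bibitem{Ko06} G. M. Kobelkov, \emph{Existence of a solution `in the large' for the 3D large-scale ocean dynamics equations}, C. R. Math. Acad. Sci. Paris \textbf{343} (2006), 283--286.

\bibitem{KT23} P. Korn and E. S. Titi, \emph{Global well-posedness of the primitive equations of large-scale ocean dynamics with the Gent--McWilliams--Redi eddy parametrization model}, arXiv:2304.03242.

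\bibitem{KZ07} I. Kukavica and M. Ziane, \emph{On the regularity of the primitive equations of the ocean}, Nonlinearity \textbf{20} (2007), 2739--2753.

\bibitem{LT17} J. Li and E. S. Titi, \em
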